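\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newenvironment{enuma}{\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumi}{\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]}{\end{enumerate}}

\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Scat}{\mathsf{Scat}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\WO}{\mathsf{WO}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
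\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\2}{\mathbf{2}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\qo}{\trianglelefteq^{\mathcal{L}}_{\LO}}
\newcommand{\qok}{\trianglelefteq^{\mathcal{L}}_{\kappa}}
\newcommand{\eq}{\mathrel{\underline{\bowtie}^{\mathcal{L}}_{\LO}}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\conc}{{}^\frown}

\title[Transitive piecewise convex embeddability relations]{The classification of transitive piecewise convex embeddability relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear orders, piecewise convex embeddability, indivisible orders, inductive definitions}
\subjclass[2020]{Primary: 06A05, 03E15, 06A07.}

\begin{document}

\begin{abstract}
For a class $\L$ of linear orders, $\L$-convex embeddability asks for an embedding which is convex on each piece of a partition indexed by a member of $\L$. Iannella, Marcone, Motto Ros and Weinstein proved that on orders of size $\kappa$, where $\kappa^{<\kappa}=\kappa$, this relation is transitive exactly when $\L$ is closed under convex sums (ccs), and they asked for a more manageable description of such classes. We first remove the hypothesis on $\kappa$. We then classify the ccs classes of countable, and more generally of $\sigma$-scattered, orders: they are obtained by forbidding finitely many orders of the form $I$, $I+\1$ or $\1+I$ with $I$ indivisible. Finally, we compute the complexity of $\L$-convex embeddability on countable orders as a set of pairs. It is $\bS^1_1$-complete if $\L$ is Borel and $\Game\bS^0_2$-complete otherwise, so it is never a proper $\bS^1_2$ set.
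\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An embedding between linear orders is \textbf{convex} if its range is a convex set. After studying convex embeddability in \cite{IMMRWa}, Iannella, Marcone, Motto Ros and Weinstein introduced in \cite{IMMRWb} a scale of relations interpolating between it and ordinary embeddability $\preceq$. Call \textbf{family} a nonempty class $\L$ of linear orders which is downward closed under $\preceq$. Then $L$ is \textbf{$\L$-convex embeddable} in $L'$, in symbols $L\tle^\L L'$, if $L$ can be cut into convex pieces, ordered like a member of $\L$, so that some embedding of $L$ into $L'$ is convex on each piece. We write $\qok$ for the restriction of this relation to orders of size $\kappa$, and $\qo$ for its restriction to the Polish space $\LO$ of linear orders on $\N$. The symmetric part of $\qo$ is denoted by $\eq$.

The theory rests on knowing when $\tle^\L$ is transitive. By \cite[Theorem 3.9]{IMMRWb}, for a family of countable orders this happens exactly when $\L$ is \textbf{closed under convex sums}, or \textbf{ccs} (Definition~\ref{def:ccs}). That characterization leaves two gaps. First, its extension to size $\kappa$ \cite[Theorem 8.17]{IMMRWb} uses a saturated order and assumes $\kappa^{<\kappa}=\kappa$. This excludes all singular cardinals, and also $\aleph_1$ if the continuum hypothesis fails. Second, it does not tell which families are ccs. Several of them are treated one by one in \cite[Section 7]{IMMRWb}, and finding a more manageable criterion is the first problem raised in \cite[Section 9]{IMMRWb}. We close both gaps.

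For arbitrary families $\L$ and $\L'$, let $\L\otimes\L'$ consist of the chains in the componentwise products $K\times K'$ with $K\in\L$ and $K'\in\L'$. In $\mathsf{ZFC}$ we prove the following.
\begin{itemize}[leftmargin=2pc]
\item The composition of $\tle^\L$ and $\tle^{\L'}$ is exactly $\tle^{\L\otimes\L'}$ (Proposition~\ref{prop:composition}).
\item The relation $\tle^\L$ is transitive if and only if $\L$ is ccs, if and only if $\L\otimes\L\subseteq\L$. For \emph{every} infinite $\kappa$ and every family of orders of size at most $\kappa$, this is also equivalent to the transitivity of $\qok$ (Theorem~\ref{thm:trans}).
\end{itemize}

Our main result lists the ccs families. Recall that $I$ is \textbf{indivisible} if, however it is split into two subsets, it embeds into one of them.
\begin{itemize}[leftmargin=2pc]
\item A family of countable linear orders is ccs if and only if it consists of the countable orders omitting finitely many given orders, each of the form $I$, $I+\1$ or $\1+I$ with $I$ indivisible. The same holds for $\sigma$-scattered orders of any size (Theorem~\ref{thm:classification}).
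\item The criterion already fails at $\aleph_1$ if one drops $\sigma$-scatteredness (Example~\ref{ex:reals}).
\end{itemize}
Up to biembeddability, the countable indivisible orders are the rationals and the orders generated from $\1$ by $\omega$- and $\omega^*$-sums of $\preceq$-increasing sequences (Proposition~\ref{prop:list}). Thus in the countable case the list is explicit.

We then turn to the descriptive complexity of $\qo$ and $\eq$, for families $\L$ of countable orders. In \cite[Proposition 6.1 and Theorem 6.3]{IMMRWb} it is shown that these relations are $\bS^1_2$ and $\bS^1_1$-hard, and that they are analytic when $\L$ is Borel. Whether $\eq$ is a proper $\bS^1_2$ set when $\L$ is $\bP^1_1$-complete is left open there. The answer is negative.
\begin{itemize}[leftmargin=2pc]
\item If $\L$ is not Borel, then $\qo$ and $\eq$ are complete for the class of $\bS^1_1$-inductive sets, that is, for $\Game\bS^0_2$. In particular they are $\bD^1_2$ (Theorem~\ref{thm:complexity}).
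\item For the same families, the lower bound $E_1\le_B{\eq}$ of \cite[Theorem 6.4]{IMMRWb} holds with any Borel equivalence relation in place of $E_1$ (Theorem~\ref{thm:allBorel}).
\end{itemize}

The main outside ingredient is Laver's theorem that the $\sigma$-scattered orders are well quasi-ordered \cite{La71}. Indivisible orders were analyzed by Laver in \cite{La73}. What is new here is their connection with chains in products (Theorem~\ref{thm:prime}). A comparable connection with the lexicographic product is studied by Ervin, Marcone and Weinert \cite{EMW}. Other borrowed ideas are credited where they are used.

\section{Preliminaries}

We mostly keep the notation of \cite{IMMRWb}. Linear orders are nonempty unless otherwise stated. We write $L\prec L'$ if $L\preceq L'$ but $L'\npreceq L$. Two orders are \textbf{equimorphic} if each embeds into the other, and $L$ \textbf{omits} $K$ if $K\npreceq L$. The reverse of $L$ is $L^*$. The product $LK$ is $\sum_{k\in K}L$, so $\2L$ is obtained by doubling each point of $L$, while $L\2=L+L$. The symbol $\times$ is reserved for the componentwise partial order. The order types of the integers and of the rationals are $\zeta$ and $\eta$.

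An order is \textbf{scattered} if it omits $\eta$, and \textbf{$\sigma$-scattered} if it is a countable union of scattered suborders. We let $\Lin_\kappa$ be the class of orders of size at most $\kappa$, and $\Lin=\Lin_{\aleph_0}$. The finite, well-ordered and scattered members of $\Lin$ form the families $\Fin$, $\WO$ and $\Scat$. A subfamily of $\Lin$ is identified with its set of codes when we speak of its complexity. Families are allowed to be proper classes.

A \textbf{condensation} of $L$ is an equivalence relation $E$ on $L$ with convex classes. The quotient $L/E$ is a linear order, and it embeds into $L$. Every embedding $f\colon L\to L'$ determines a condensation $\sim_f$ of $L$: for $x\le y$, put
\[
x\sim_f y\iff f([x,y])=[f(x),f(y)].
\]
We set $K_f=L/{\sim_f}$. The $\sim_f$-classes are the maximal convex sets on which $f$ is convex. Hence the index set of any partition witnessing $L\tle^\L L'$ via $f$ has $K_f$ as a quotient, and we obtain the following reformulation.

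\begin{fact}\label{fct:Kf}
$L\tle^\L L'$ if and only if $K_f\in\L$ for some embedding $f\colon L\to L'$.
\end{fact}

\begin{defn}[{\cite[Definition 3.7]{IMMRWb}}]\label{def:ccs}
A family $\L$ is \textbf{ccs} if $\sum_{k\in K}K'_k\in\L$ whenever $K,K'\in\L$ and the $K'_k$ are nonempty convex subsets of $K'$ such that $x\le y$ for all $k<l$, $x\in K'_k$ and $y\in K'_l$.
\end{defn}

We use two classical theorems (see also \cite{Ros82}).

\begin{thm}\label{thm:classical}
\begin{enuma}
\item \textup{(Hausdorff \cite{Ha08})} The scattered orders form the least class which contains $\1$ and is closed under well-ordered and reverse well-ordered sums.
\item \textup{(Laver \cite{La71})} The $\sigma$-scattered orders are well quasi-ordered (wqo) by $\preceq$.
\end{enuma}
\end{thm}

An order $I$ is \textbf{indecomposable} if $I\preceq A+B$ implies $I\preceq A$ or $I\preceq B$. It is \textbf{indivisible} if $I=A\cup B$ implies $I\preceq A$ or $I\preceq B$. Both properties are invariant under equimorphism and reversal. An order which is not indecomposable is the sum of two strictly smaller orders, and one which is not indivisible is the union of two strictly smaller orders. Induction on $\prec$ therefore gives:

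\begin{fact}\label{fct:finite}
Every $\sigma$-scattered order is a finite sum of indecomposable orders, and a finite union of indivisible suborders.
\end{fact}

We also recall that a wqo is a finite union of directed subsets, that a countable wqo has only countably many downward closed subsets, and that a countable scattered order has only countably many convex subsets \cite{Bon75}. Our descriptive set-theoretic terminology is that of \cite{Kec95}. In particular, hardness and completeness of a \emph{set} refer to continuous reductions from zero-dimensional Polish spaces, while $\le_B$ is Borel reducibility of binary relations.

\section{The ccs property}\label{sec:ccs}

In this section there is no restriction on the orders involved.

\begin{defn}
For families $\L$ and $\L'$, let $\L\otimes\L'$ be the family of the orders isomorphic to a chain in $K\times K'$ for some $K\in\L$ and $K'\in\L'$.
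\end{defn}

Passing to the kernels of the two projections, we see that $M\in\L\otimes\L'$ if and only if $M$ has condensations $E$ and $E'$ such that $E\cap E'$ is equality, $M/E\in\L$ and $M/E'\in\L'$.

\begin{lem}\label{lem:ccs}
A family $\L$ is ccs if and only if $\L\otimes\L\subseteq\L$.
\end{lem}

\begin{proof}
A sum as in Definition~\ref{def:ccs} is isomorphic to the chain $\{(k,x)\mid x\in K'_k\}$ of $K\times K'$. Conversely, let $M$ be a chain in $K\times K'$. We may assume that it projects onto $K$. The convex hulls $K'_k$ of the sets $\{x\mid (k,x)\in M\}$ are then as in Definition~\ref{def:ccs}, and $M\preceq\sum_{k\in K}K'_k$.
\end{proof}

The backward implication of the next result is essentially the argument which precedes \cite[Definition 3.7]{IMMRWb}.

\begin{prop}\label{prop:composition}
$L\tle^{\L\otimes\L'}L''$ if and only if there is $L'$ such that $L\tle^\L L'\tle^{\L'}L''$.
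\end{prop}

\begin{proof}
Let $f\colon L\to L'$ and $g\colon L'\to L''$ be embeddings with $K_f\in\L$ and $K_g\in\L'$. Send $x\in L$ to the pair formed by the $\sim_f$-class of $x$ and the $\sim_g$-class of $f(x)$. The range of this map is a chain in $K_f\times K_g$, and $g\circ f$ is convex on each fibre. Thus $L\tle^{\L\otimes\L'}L''$.

Conversely, we may assume that $L\subseteq L''$ and that the inclusion $h$ satisfies $K_h\in\L\otimes\L'$. Then $L$ has condensations $E$ and $E'$ with intersection $\sim_h$ such that $L/E\in\L$ and $L/E'\in\L'$. Let $L'$ be the union of the convex hulls in $L''$ of the $E'$-classes. These hulls are disjoint and ordered like $L/E'$, so $L'\tle^{\L'}L''$.

It remains to check that each $E$-class is convex in $L'$. Otherwise there are $x<z<y$ with $x\mathrel Ey$ and $z\in L'\setminus L$. By the definition of $L'$ there are $u<z<v$ with $u\mathrel{E'}v$. The points $\max\{x,u\}$ and $\min\{y,v\}$ are then equivalent under both $E$ and $E'$, hence under $\sim_h$. This is impossible, since $z\notin L$ lies between them.
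\end{proof}

Next we recover $\L$ from $\qok$. We use a labelling device which elaborates on \cite[Proposition 4.2 and Lemma 4.6]{IMMRWb}, and which will serve again in Section~\ref{sec:complexity}. A \textbf{coloured order} is a linear order $M$ together with a map $c$ from $M$ to the nonzero ordinals. Given a dense order $D$ without endpoints, let
\[
M^D=\sum_{m\in M}\ \sum_{d\in D}c(m).
\]
We call the innermost summands \textbf{blocks}. The blocks are densely ordered, so two points lie in the same block exactly when the interval between them is scattered. A colour-preserving embedding $g\colon L\to M$ induces an embedding $f\colon L^D\to M^D$ with $K_f\preceq K_g$. Here is a partial converse.

\begin{lem}\label{lem:label}
Let $L$ and $M$ be coloured orders. Assume that the colouring of $L$ avoids the value $1$ and is not constant on any interval $[\ell,\ell']$ with $\ell<\ell'$. Let $f\colon L^D\to M^D$ be an embedding with $D\npreceq K_f$. Then there are a colour-preserving embedding $g\colon L\to M$ and an increasing sequence $(p_\ell)_{\ell\in L}$ in $L^D$ such that $p_\ell\not\sim_f p_{\ell'}$ whenever a point of colour $1$ lies between $g(\ell)$ and $g(\ell')$.
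\end{lem}

\begin{proof}
Fix $\ell\in L$. The minima of the blocks in the $\ell$-th summand of $L^D$ form a copy of $D$, so two of them, say $u<v$, are $\sim_f$-equivalent. Choose a block $B$ strictly between the blocks of $u$ and $v$, and a point $p_\ell\in B$. Since $f$ maps $[u,v]$ isomorphically onto $[f(u),f(v)]$, the description of blocks given above shows that $f(B)$ is a block of $M^D$. Let $g(\ell)$ be the index of the summand containing it. Then $g$ preserves colours and is weakly increasing. If $\ell<\ell'$ and $g(\ell)=g(\ell')$, then $g$, and hence the colouring, is constant on $[\ell,\ell']$. So $g$ is an embedding.

Suppose that $p_\ell\sim_f p_{\ell'}$ and that a point of colour $1$ lies between $g(\ell)$ and $g(\ell')$. The summand indexed by that point is a copy of $D$, and its $f$-preimage is a convex copy of $D$ in $L^D$. This copy is not contained in one block, so it contains a whole block. But each block of $L^D$ has two consecutive points, a contradiction.
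\end{proof}

\begin{prop}\label{prop:refine}
Let $\kappa$ be any infinite cardinal. Then ${\tle^{\L}_\kappa}\subseteq{\tle^{\L'}_\kappa}$ if and only if $\L\cap\Lin_\kappa\subseteq\L'$.
\end{prop}

\begin{proof}
The backward implication follows from Fact~\ref{fct:Kf}. For the other, suppose that $K\in\L\cap\Lin_\kappa$ and $K\notin\L'$. The order $D=\eta(K+\kappa)$ is dense without endpoints, has size $\kappa$, and is not in $\L'$. Colour $K$ by an injection $c\colon K\to\kappa\setminus\{0,1\}$. Colour $M=\2K$ by giving colour $c(k)$ to $(0,k)$ and colour $1$ to $(1,k)$. Then $K^D$ and $M^D$ have size $\kappa$, and $K^D\tle^\L M^D$.

Assume that $f\colon K^D\to M^D$ is an embedding with $K_f\in\L'$. Then $D\npreceq K_f$, and Lemma~\ref{lem:label} applies. Necessarily $g(k)=(0,k)$ for all $k$, so the points $p_k$ are pairwise $\sim_f$-inequivalent. Hence $K\preceq K_f$, against $K\notin\L'$.
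\end{proof}

\begin{thm}\label{thm:trans}
For every family $\L$ the following are equivalent:
\begin{enumi}
\item $\L$ is ccs;
\item $\L\otimes\L\subseteq\L$;
\item $\tle^\L$ is transitive.
\end{enumi}
If $\kappa$ is any infinite cardinal and $\L\subseteq\Lin_\kappa$, they are also equivalent to:
\begin{enumi}
\item[\textup{(iv)}] $\qok$ is transitive.
\end{enumi}
\end{thm}

\begin{proof}
Lemma~\ref{lem:ccs} gives (i)$\Leftrightarrow$(ii), and Proposition~\ref{prop:composition} gives (ii)$\Rightarrow$(iii). Clearly (iii) implies that $\qok$ is transitive for every $\kappa$.

Suppose that $\qok$ is transitive. If $L$ and $L''$ have size $\kappa$, then so does the intermediate order in Proposition~\ref{prop:composition}. Therefore ${\tle^{\L\otimes\L}_\kappa}\subseteq{\qok}$, and Proposition~\ref{prop:refine} yields $(\L\otimes\L)\cap\Lin_\kappa\subseteq\L$. Letting $\kappa$ vary, we get (iii)$\Rightarrow$(ii). If $\L\subseteq\Lin_\kappa$, then $\L\otimes\L\subseteq\Lin_\kappa$, and we get (iv)$\Rightarrow$(ii).
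\end{proof}

In particular, the results of \cite[Section 8]{IMMRWb} which assume that $\qok$ is transitive concern exactly the ccs families, whatever $\kappa$ is. Iterating Proposition~\ref{prop:composition} also settles the non-transitive case.

\begin{cor}\label{cor:closure}
The transitive closure of $\tle^\L$ is $\tle^{\overline\L}$, where $\overline\L$ is the family of the chains in finite products of members of $\L$. This is the least ccs family containing $\L$.
\end{cor}

\section{Some technical lemmas}\label{sec:technical}

We claim no novelty for the three lemmas of this section, but we prove them in the form in which they will be used. The first is a version of Jullien's indecomposability theorem (see \cite{Erv}). Given an order $J$, call an order \textbf{$J$-small} if it embeds into $(-\infty,x]$ for some $x\in J$.

\begin{lem}\label{lem:oneside}
Let $I$ be indecomposable with at least two points, and assume $I+I\npreceq I$. Then $I$ or $I^*$ is equimorphic to an order $J$ with the following properties, for some infinite regular cardinal $\lambda$:
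\begin{enuma}
\item every $J$-small order is $\prec J$, and finite sums of $J$-small orders are $J$-small;
\item $J$ is a $\lambda$-sum of $J$-small orders, and every $\lambda$-sum of $J$-small orders embeds into $J$.
\end{enuma}
\end{lem}

\begin{proof}
Let $A=\{x\mid I\npreceq(-\infty,x]\}$ and $B=\{x\mid I\npreceq[x,+\infty)\}$. If $x\notin A$, then $I\preceq(-\infty,x)$ by indecomposability, and so $x\in B$. Thus $I$ embeds into the initial segment $A$ or into the final segment $B$. Reversing if necessary, assume that $I\preceq A$, and set $J=A$.

The order $J$ is not $J$-small. Hence it has no maximum, and by indecomposability it embeds into each of its tails. Consequently every $J$-small order embeds into a bounded part of every tail, which gives (a). For (b), let $\lambda$ be the cofinality of $J$. A cofinal $\lambda$-sequence cuts $J$ into $J$-small summands. Any $\lambda$-sum of $J$-small orders can be embedded one summand at a time, since a union of fewer than $\lambda$ bounded sets is bounded.
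\end{proof}

The second lemma can be extracted from Laver's structure theory \cite{La71}, and for countable orders it is close to a result of Orr \cite{Orr95}.

\begin{lem}\label{lem:double}
If $I$ is $\sigma$-scattered, indecomposable and has at least two points, then $\2I\preceq I$.
\end{lem}

\begin{proof}
We argue by induction on $\prec$. By Fact~\ref{fct:finite} and the inductive hypothesis,
\begin{equation}\label{eq:IH}
\text{for every $C\prec I$ there is $n$ such that $\2C\preceq C\mathbf n$.}
\end{equation}
If $I+I\npreceq I$, we may assume that $I$ is the order $J$ of Lemma~\ref{lem:oneside}. By \eqref{eq:IH}, $\2J$ is a $\lambda$-sum of $J$-small orders, and we are done.

Assume now that $I+I\preceq I$. Then $I\mathbf n\preceq I$ for all $n$, and in particular $\1+I+\1\preceq I$. Put $x\approx y$ if $I$ does not embed into the closed interval between $x$ and $y$. By indecomposability this is a condensation. No $\approx$-class $C$ embeds $\1+I+\1$, so $C\prec I$, and $\2C\preceq I$ by \eqref{eq:IH}. Setting $D=I/{\approx}$ we get $\2I\preceq ID$. It thus suffices to prove that $ID\preceq I$.

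Let $\mathcal G$ be the family of the orders $S$ with $IS\preceq I$. It contains the finite orders and is closed under sums indexed by its own members. If a well-order $W$ embeds into $D$, choose an increasing $W$-sequence of pairwise inequivalent points of $I$. Between two consecutive ones there is a copy of $I$. So $W$, deprived of its maximum if it has one, is empty or in $\mathcal G$, and hence $W\in\mathcal G$. The same holds for reverse well-orders. By Theorem~\ref{thm:classical}(a), every scattered order which embeds into $D$ belongs to $\mathcal G$.

Write $D$ as an increasing union of scattered sets $S_n$. Let $d\mathrel{E_n}d'$ if $d=d'$ or the closed interval between $d$ and $d'$ misses $S_n$. These condensations get finer as $n$ grows. A copy of $\2\eta$ in $D/E_n$ would yield a copy of $\eta$ in $S_n$. So $D/E_n$ is scattered, and it belongs to $\mathcal G$.

We can therefore assign, by recursion on $n$, a copy $I_C\subseteq I$ of $I$ to each $E_n$-class $C$ so that the following hold: the copies are ordered like the classes; $I_C\subseteq I_{C'}$ if $C'$ is the $E_{n-1}$-class containing $C$; and the copy is left unchanged if $C=C'$. For each $d\in D$, the set $\{d\}$ is an $E_n$-class for all large $n$. The copies $I_{\{d\}}$ witness $ID\preceq I$.
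\end{proof}

The last lemma concerns a variant of the Hausdorff rank. On a countable scattered order $K$, let $\approx_0$ be equality, let $x\approx_{\alpha+1}y$ if the interval between $x$ and $y$ meets finitely many $\approx_\alpha$-classes, and take unions at limits. The \textbf{rank} $r(K)<\omega_1$ is the least $\alpha$ such that $\approx_\alpha$ has finitely many classes. It is monotone under embeddings, and
\begin{equation}\label{eq:rank}
\text{if $\alpha>0$, $x\le y$ and $x\approx_\alpha y$, then $r([x,y])<\alpha$.}
\end{equation}

\begin{lem}\label{lem:rank}
\begin{enuma}
\item For each $\alpha<\omega_1$, the members of $\Scat$ of rank at most $\alpha$ fall into countably many equimorphism classes.
\item If a family $\L\subseteq\Scat$ contains neither $\WO$ nor $\WO^*$, then the ranks of its members are bounded below $\omega_1$.
\end{enuma}
\end{lem}

\begin{proof}
(a) We use induction on $\alpha$, the case $\alpha=0$ being trivial. By \eqref{eq:rank}, an order of rank $\alpha>0$ is a finite sum of orders of smaller rank and of $\omega$- and $\omega^*$-sums of such orders. By Theorem~\ref{thm:classical}(b), after splitting off finitely many terms from such an infinite sum, each term embeds into infinitely many others. The equimorphism class of the sum is then determined by its direction and by the set of classes lying below some term. This is a downward closed subset of a countable wqo, so there are countably many possibilities.

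(b) We show by induction on the pair of countable ordinals $(\beta,\gamma)$ that the members of $\Scat$ omitting both $\omega^\beta$ and $(\omega^\gamma)^*$ have bounded rank. This is vacuous if $\beta=0$ or $\gamma=0$. Otherwise, let $\rho$ be a bound for all pairs $(\beta',\gamma)$ and $(\beta,\gamma')$ with $\beta'<\beta$ and $\gamma'<\gamma$. Suppose that $K$ omits the two orders and $r(K)>\rho+1$. Then $K$ contains an increasing or a decreasing sequence of disjoint intervals, each meeting two $\approx_{\rho+1}$-classes. These intervals have rank greater than $\rho$, so each of them embeds every $\omega^{\beta'}$ and every $(\omega^{\gamma'})^*$. Hence $K$ embeds $\omega^\beta$ or $(\omega^\gamma)^*$, a contradiction.
\end{proof}

\section{The classification of ccs families}\label{sec:classification}

Theorem~\ref{thm:trans} suggests looking at the orders which cannot be produced by $\otimes$ from smaller ones.

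\begin{defn}
A linear order $P$ is \textbf{prime} if, whenever it is isomorphic to a chain in $K\times K'$, it embeds into $K$ or into $K'$.
\end{defn}

Primality is invariant under equimorphism and reversal. By induction, a prime chain in any finite product embeds into a factor. In other words, if finitely many condensations $E_i$ of a prime order $P$ intersect in equality, then $P\preceq P/E_i$ for some $i$.

\begin{prop}\label{prop:primes}
\begin{enuma}
\item Every chain in $K\times K'$ is the union of a suborder embeddable into $K$ and a suborder embeddable into $K'$.
\item If $I$ is indivisible, then $I$, $I+\1$ and $\1+I$ are prime.
\end{enuma}
\end{prop}

\begin{proof}
Let $P$ be a chain in $K\times K'$, and let $E$ and $E'$ be the kernels of the projections. Let $A$ be the set of points which are the maximum of their $E$-class, and define $A'$ in the same way from $E'$. Then $A\preceq K$ and $A'\preceq K'$. If $x\notin A\cup A'$, there are $y,y'>x$ with $x\mathrel Ey$ and $x\mathrel{E'}y'$. Then $\min\{y,y'\}$ is equivalent to $x$ under both relations, which is impossible. So $P=A\cup A'$, proving (a).

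It follows at once that an indivisible order is prime. If $P=I+\1$, then $I$ embeds into $A\cap I$ or into $A'\cap I$. Since $\max P$ belongs to both $A$ and $A'$, we get $P\preceq A$ or $P\preceq A'$. The case of $\1+I$ is symmetric.
\end{proof}

\begin{thm}\label{thm:prime}
A $\sigma$-scattered order is prime if and only if it is equimorphic to $I$, $I+\1$ or $\1+I$ for some indivisible $I$.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:primes}(b). Let $P$ be prime, and write it as a sum $I_1+\dots+I_n$ of indecomposable orders. Let $E_i$ be the condensation which collapses the part of $P$ to the left of $I_i$ to one point, does the same on the right, and is trivial on $I_i$. The $E_i$ intersect in equality, so $P$ is equimorphic to some $P/E_i$. We may thus assume that $P$ is one of $I$, $I+\1$, $\1+I$, $\1+I+\1$, with $I$ indecomposable.

If $I=\1$, then $P$ is $\1$ or $\1+\1$, because $\mathbf 3$ is a chain in $\2\times\2$. So assume that $I$ has at least two points, and pick $x\in I$. Then $I$ embeds into $(-\infty,x)$ or into $(x,+\infty)$, whence $I+\1\preceq I$ or $\1+I\preceq I$. Therefore $\1+I+\1$ is equimorphic to $\1+I$ or to $I+\1$. Up to reversal, we may assume that $P$ is $I$ or $I+\1$.

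We show that $I$ is indivisible. Let $I=A\cup B$. For $x\le y$ in $P$, put
\[
x\mathrel{E_A}y\iff[x,y)\cap A=\emptyset,
\]
and define $E_B$ similarly. These relations are condensations of $P$. If $x<y$, then $x\in I$ and $x\in[x,y)$, so $E_A\cap E_B$ is equality. By primality we may assume that $P\preceq P/E_A$. Lemma~\ref{lem:double} then gives $\2I\preceq P/E_A$. Thus there are $E_A$-inequivalent points $x_i<y_i$, for $i\in I$, such that $y_i<x_j$ whenever $i<j$. Choosing a point of $A$ in each $[x_i,y_i)$, we embed $I$ into $A$.
\end{proof}

For the rest of the section, let $\cS$ be either the class of all $\sigma$-scattered orders, or the class of those of size at most a given infinite cardinal. The case $\cS=\Lin$ is included. An \textbf{obstruction} for a family $\L\subseteq\cS$ is a $\preceq$-minimal element of $\cS\setminus\L$. By Theorem~\ref{thm:classical}(b) there are finitely many obstructions up to equimorphism, and $\L$ consists of the members of $\cS$ which omit all of them.

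\begin{thm}\label{thm:classification}
For every family $\L\subseteq\cS$ the following are equivalent:
\begin{enumi}
\item $\tle^\L$ is transitive;
\item $\L$ is ccs;
\item each obstruction for $\L$ is equimorphic to $I$, $I+\1$ or $\1+I$ for some indivisible $I$;
\item $\L$ consists of the members of $\cS$ omitting finitely many given orders, each of the form $I$, $I+\1$ or $\1+I$ with $I$ indivisible.
\end{enumi}
\end{thm}

\begin{proof}
The equivalence of (i) and (ii) is part of Theorem~\ref{thm:trans}, and (iii)$\Rightarrow$(iv) follows from the preceding paragraph.

(ii)$\Rightarrow$(iii). Suppose that an obstruction $P$ is a chain in $K\times K'$. We may assume that both projections are onto, so that $K,K'\preceq P$. Since $\L\otimes\L\subseteq\L$, one of the factors is not in $\L$, and by minimality $P$ embeds into it. Thus $P$ is prime, and Theorem~\ref{thm:prime} applies.

(iv)$\Rightarrow$(ii). Let $M$ be a chain in $K\times K'$ with $K,K'\in\L$. By Proposition~\ref{prop:primes}(a) we have $M\in\cS$. By Proposition~\ref{prop:primes}(b), a forbidden order embedding into $M$ would embed into $K$ or $K'$. Hence $M\in\L$.
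\end{proof}

\begin{cor}
Sending a family to the class of its prime members is an isomorphism, with respect to inclusion, between the ccs families $\L\subseteq\cS$ and the nonempty downward closed subclasses of the class of primes in $\cS$. For any family $\L\subseteq\cS$, an order $K\in\cS$ belongs to $\overline\L$ if and only if all its prime suborders belong to $\L$.
\end{cor}

\begin{proof}
The obstructions for a ccs family are prime, so a member of $\cS$ belongs to it exactly when all its prime suborders do. Conversely, let $\mathcal P$ be a nonempty downward closed class of primes in $\cS$. The members of $\cS$ all of whose prime suborders are in $\mathcal P$ form a ccs family, by the argument for (iv)$\Rightarrow$(ii), and its prime members are those of $\mathcal P$. Finally, $\overline\L\subseteq\cS$ is ccs and has the same prime members as $\L$.
\end{proof}

To make Theorem~\ref{thm:classification} explicit for countable orders, we list the indivisible ones. The description goes back in essence to Laver \cite{La73}. Let $\cH$ be the least class which contains $\1$ and, with any sequence $H_0\preceq H_1\preceq\cdots$ of its members, contains $H_0+H_1+\cdots$ and $\cdots+H_1+H_0$.

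\begin{prop}\label{prop:list}
A countable order is indivisible if and only if it is equimorphic to $\eta$ or to a member of $\cH$.
\end{prop}

\begin{proof}
The order $\eta$ is indivisible, and it is equimorphic to every non-scattered countable order. Members of $\cH$ are indivisible by induction: given a partition into two sets, one of the two contains a copy of $H_k$ inside the $k$-th summand for infinitely many $k$.

\begin{claim}
If $H\in\cH$ and $X$ is a finite union of suborders embeddable into $H$, then $X\preceq H\mathbf m$ for some $m$.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on the generation of $H$. The case $H=\1$ is clear, so by symmetry let $H=H_0+H_1+\cdots$. Adding one suborder at a time, and cutting $X$ into finitely many convex parts at each step, we reduce to the case $X=A\cup B$ with $A,B\preceq H$. Let $X'$ be the initial segment of those $x$ such that $[x,+\infty)$ meets both $A$ and $B$. Then $X\setminus X'$ is contained in $A$ or in $B$. For $x\in X'$, the set $(-\infty,x]$ is a finite union of suborders embeddable into a single $H_k$, so it embeds into some $H_k\mathbf m$. It follows that $X'\preceq H$, and $X\preceq H\2$.
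\end{proof}

Now let $I\in\Scat$ be infinite and indivisible, and assume the result for the orders $\prec I$. Since $I$ is scattered, $I+I\npreceq I$. So we may assume that $I=\sum_{n\in\omega}X_n$ is the order $J$ of Lemma~\ref{lem:oneside}, with each $X_n$ being $I$-small. Cover each $X_n$ by finitely many indivisible pieces. By the inductive hypothesis, each piece is equimorphic to a member of $\cH$.

The set of all pieces is a wqo, hence a finite union of directed sets. By indivisibility, $I$ embeds into the union $Y$ of the pieces from one of these directed sets. By directedness and the claim, there are $I$-small orders $H_0\preceq H_1\preceq\cdots$ in $\cH$ and positive integers $m_n$ such that $Y\cap X_n\preceq H_n\mathbf m_n$. The order $H=\sum_{n\in\omega}H_n\mathbf m_n$ belongs to $\cH$, and $I\preceq H$. Finally, $H\preceq I$ by Lemma~\ref{lem:oneside}(b).
\end{proof}

\begin{exmp}
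In $\Lin$, the obstructions are $\1+\1$ for $\{\1\}$, $\omega$ and $\omega^*$ for $\Fin$, $\omega^*$ for $\WO$, and $\eta$ for $\Scat$. Among the test cases of \cite[Section 9]{IMMRWb}, the suborders of $\omega^*+\omega$ are obtained by forbidding $\omega+\1$ and $\1+\omega^*$, and those of $\omega^*+\omega^2$ by forbidding $\omega^2+\1$, $\1+\omega^*$ and $\omega\omega^*$. So both families are ccs. The suborders of $\omega+\omega^*$ do not form a ccs family, since $\omega+\1+\omega^*$ is an obstruction which is not prime.

For an infinite ordinal $\gamma$, the well-orders of type less than $\gamma$ have obstructions $\omega^*$ and $\gamma$. The indivisible ordinals are the powers of $\omega$, so this family is ccs exactly when $\gamma$ is $\omega^\delta$ or $\omega^\delta+1$. This extends \cite[Proposition 7.8]{IMMRWb} to uncountable $\gamma$.
\end{exmp}

\begin{exmp}\label{ex:reals}
Let $\L$ consist of the orders of size at most $\aleph_1$ which embed into $\R$. It is ccs, because $(x,y)\mapsto x+y$ is strictly increasing on every chain of $\R\times\R$. Let $X\subseteq\R$ have size $\aleph_1$. Then $\2X\notin\L$, as it has uncountably many pairs of consecutive points. However, $\2X$ is the union of two copies of $X$. So if $I\preceq\2X$ is indivisible, then $I$, $I+\1$ and $\1+I$ all belong to $\L$. Hence $\L$ cannot be defined within $\Lin_{\aleph_1}$ by forbidding orders of these forms, even infinitely many.
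\end{exmp}

\section{Borel complexity of $\qo$ and $\eq$}\label{sec:complexity}

In this section all families are contained in $\Lin$, and they need not be ccs.

\begin{defn}
Let $X$ be a Polish space. An \textbf{analytic operator} is an analytic set $\Phi\subseteq X\times\N\times\mathcal P(\N)$ such that $\Phi_x(Y)=\{n\mid(x,n,Y)\in\Phi\}$ is monotone in $Y$. We denote by $\Phi_x^\infty$ the least fixed point of $\Phi_x$. A set is \textbf{$\bS^1_1$-inductive} if it has the form $\{x\in X\mid 0\in\Phi^\infty_x\}$ for some analytic operator $\Phi$.
\end{defn}

Of course $\N$ may be replaced by any countable set. By a theorem of Solovay (see \cite[Section 7C]{Mos09}) these are exactly the $\Game\bS^0_2$ sets, but we shall only use the definition. Every $\bP^1_1$ set is $\bS^1_1$-inductive, since well-foundedness of a tree is. Every $\bS^1_1$-inductive set is $\bP^1_2$, since
\[
0\in\Phi_x^\infty\iff\forall Y\,(\Phi_x(Y)\subseteq Y\Rightarrow 0\in Y).
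\]

We begin with the upper bound. The pieces of a convex partition may have gaps as endpoints, and there may be uncountably many gaps. The point of the proof is that the induction can nevertheless be carried out on closed intervals alone.

\begin{prop}\label{prop:upper}
For every family $\L\subseteq\Scat$, the relations $\qo$ and $\eq$ are $\bS^1_1$-inductive.
\end{prop}

\begin{proof}
In this proof we allow empty orders. Fix finitely many scattered orders such that $\L$ consists of the members of $\Scat$ omitting all of them, and let $\mathcal C$ be the countable set of their nonempty convex subsets. The \textbf{type} of a countable scattered order $K$ is $\{C\in\mathcal C\mid C\preceq K\}$. There are countably many types, because $\mathcal C$ is a countable wqo. The type of $K$ decides whether $K\in\L$. Moreover, the type of a sum is determined by the index order and the types of the summands, because an embedding of $C\in\mathcal C$ into the sum cuts $C$ into members of $\mathcal C$.

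For each type $t$ fix an order $R_t$ of that type, and fix $R\in\Scat$ embedding all the $R_t$. By Lemma~\ref{lem:rank}(a) there is a countable set $\mathcal R$ of representatives for the equimorphism classes of suborders of $(\1+R)\zeta\omega$.

Let $L,M\in\LO$. A \textbf{task} is either the symbol $\top$ or a quadruple $(a,b,a',b')\in\N^4$. A \textbf{solution} of $\top$ is an embedding $f\colon L\to M$, and in this case we set $K_f^\circ=K_f$. A solution of $(a,b,a',b')$ requires $a<_Lb$, and is an embedding $f\colon[a,b]_L\to M$ such that $f(a)=a'$, $f(b)=b'$ and $a\not\sim_fb$. In this case $K_f^\circ$ is $K_f$ without its first and last element. A pair $(p,t)$, consisting of a task and a type, is \textbf{true} if $p$ has a solution $f$ such that $K_f^\circ$ is scattered of type $t$.

For a set $Y$ of such pairs, put $(p,t)\in\Phi_{L,M}(Y)$ if there are a solution $f$ of $p$, countably many (possibly no) pairs $a_i<b_i$ of $\sim_f$-inequivalent points of its domain, and types $t_i$, such that:
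\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
\item for $i\ne j$, either $b_i\le a_j$ or $b_j\le a_i$;
\item $((a_i,b_i,f(a_i),f(b_i)),t_i)\in Y$ for all $i$;
\item the order $K'$ obtained from $K_f^\circ$ by replacing, for each $i$, the set of classes strictly between those of $a_i$ and $b_i$ with a copy of $R_{t_i}$ is equimorphic to a member of $\mathcal R$ of type $t$.
\end{enumerate}
Since $\mathcal R$ is countable and $K'$ is a Borel function of the data, $\Phi$ is an analytic operator. We claim that $\Phi^\infty_{L,M}$ is the set of true pairs.

\emph{The set of true pairs is closed under $\Phi_{L,M}$.} Suppose that (1)--(3) hold, and that each pair in (2) is true, as witnessed by $f_i$. Let $g$ agree with $f_i$ on $[a_i,b_i]$ and with $f$ elsewhere. Then $g$ is an embedding. Consider points $x<y$ lying in no open interval $(a_i,b_i)$. If $[x,y]$ contains some $[a_i,b_i]$, then $x$ and $y$ are inequivalent for both $\sim_f$ and $\sim_g$. Otherwise $f$ and $g$ agree on $[x,y]$. So $\sim_f$ and $\sim_g$ coincide on such points. It follows that $g$ is a solution of $p$, and that $K_g^\circ$ is obtained as in (3), with $K^\circ_{f_i}$ in place of $R_{t_i}$.

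Thus $K'$ and $K_g^\circ$ are sums over the same index order $W$. Their summands are singletons, except at one index $w_i$ for each $i$, where they are $R_{t_i}$ and $K_{f_i}^\circ$ respectively. The other indices embed into the scattered order $K'$, and one of them lies between any two of the $w_i$. So $W$ is scattered. Hence $K_g^\circ$ is scattered and has the same type as $K'$, namely $t$.

\emph{Every true pair belongs to $\Phi^\infty_{L,M}$.} Let $f$ witness that $(p,t)$ is true. We argue by induction on $\alpha=r(K_f)$. If $\alpha=0$, then $K_f$ is finite, and (1)--(3) hold with no pairs. Otherwise, choose in each of the finitely many $\approx_\alpha$-classes of $K_f$ a cofinal and coinitial subset embeddable into $\zeta$, and let $Z$ be the union of these subsets. Pick a point in each $z\in Z$. Let the $(a_i,b_i)$ be the pairs of points picked in consecutive, $\approx_\alpha$-equivalent elements of $Z$. Let $f_i=f\restriction[a_i,b_i]$, and let $t_i$ be the type of $K_{f_i}^\circ$.

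By \eqref{eq:rank} and the inductive hypothesis, (2) holds with $Y=\Phi^\infty_{L,M}$. Every element of $K_f\setminus Z$ lies in one of the sets replaced in (3), so $K'\preceq(\1+R)Z\preceq(\1+R)\zeta\omega$. Moreover $K'$ has the same type as $K_f^\circ$. So (3) holds, and the claim is proved.

By Fact~\ref{fct:Kf}, $L\qo M$ if and only if $(\top,t)\in\Phi^\infty_{L,M}$ for some type $t$ of a member of $\L$. One more clause in the operator expresses this. For $\eq$, run $\Phi_{L,M}$ and $\Phi_{M,L}$ side by side.
\end{proof}

We now prove the matching lower bound. The padding by $\omega^*$ copies is borrowed from the proof of \cite[Theorem 6.4]{IMMRWb}.

\begin{prop}\label{prop:lower}
If $\WO\subseteq\L\subseteq\Scat$, then $\qo$ and $\eq$ are hard for the class of $\bS^1_1$-inductive sets.
\end{prop}

\begin{proof}
Let $X\subseteq\N^\N$ be closed and let $\Phi$ be an analytic operator on $X$. Represent $\Phi$ as the projection of a closed set, and merge the characteristic function of $Y$ and the witness into a single sequence. By monotonicity, we obtain trees $T_{x,n}\subseteq\N^{<\N}$, depending continuously on $x$, such that
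\begin{equation}\label{eq:tree}
n\in\Phi_x(Y)\iff\text{some branch $\beta$ of $T_{x,n}$ satisfies }\{j\mid\beta(j)\text{ is odd}\}\subseteq Y.
\end{equation}
We order these trees by the reverse Kleene--Brouwer order: $s$ precedes $s'$ if $s\subsetneq s'$, or if $s(i)>s'(i)$ at the first place where they differ. Each level is then reverse well-ordered, and the initial segments of a branch form an increasing sequence. Fix also a sequence $(j_k)_{k\in\N}$ with $j_k\le k$ which takes every value infinitely often.

Let $S$ be $\N^{<\N}$ with the usual lexicographic order, coloured injectively by integers greater than $1$. The set $S_\sigma$ of the extensions of $\sigma$ satisfies $S_\sigma=\{\sigma\}+\sum_{k\in\omega}S_{\sigma\conc k}$. For $\sigma\in S$ and $n\in\N$ we define coloured orders by
\[
M_x(\sigma,n)=\{\bullet\}+\sum_{\emptyset\ne s\in T_{x,n}}(\{*\}+N_s),
\]
where $\bullet$ has the colour of $\sigma$, each $*$ has colour $1$, and for $s$ of length $k+1$
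\[
N_s=\begin{cases}S_{\sigma\conc k}&\text{if $s(j_k)$ is even,}\\ M_x(\sigma\conc k,j_k)&\text{if $s(j_k)$ is odd.}\end{cases}
\]
Formally, a point is a finite sequence listing the successive summands one enters, ending with a $\bullet$, a $*$, or a point of some $S_\tau$, and points are compared lexicographically. Notice that the colours of $S_{\sigma\conc k}$ occur in $M_x(\sigma,n)$ only within the $N_s$ with $s$ of length $k+1$. Set $M_x=M_x(\emptyset,0)\,\omega^*$.

\begin{claim}\label{cl:yes}
If $n\in\Phi_x^\infty$, then for every $\sigma$ there is a colour-preserving embedding $g\colon S_\sigma\to M_x(\sigma,n)$ with $K_g\in\WO$.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on the stage at which $n$ enters $\Phi_x^\infty$. By \eqref{eq:tree} there is a branch $\beta$ of $T_{x,n}$ such that each $j$ with $\beta(j)$ odd entered earlier. Send $\sigma$ to $\bullet$, and $S_{\sigma\conc k}$ into $N_{\beta\restriction(k+1)}$. For the latter, use the identity if $\beta(j_k)$ is even, and the inductive hypothesis otherwise. An $\omega$-sum of well-orders is a well-order, so $K_g\in\WO$.
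\end{proof}

\begin{claim}\label{cl:no}
If $0\notin\Phi_x^\infty$, then $S^\eta\not\tle^{\Scat}(M_x)^\eta$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $f\colon S^\eta\to(M_x)^\eta$ is an embedding with $K_f$ scattered. Let $g\colon S\to M_x$ and $(p_\tau)_{\tau\in S}$ be given by Lemma~\ref{lem:label}. Call $\sigma$ \textbf{bad} if $g$ maps a nonempty final segment of $S_\sigma$ into a convex copy of $M_x(\sigma,n)$ for some $n\notin\Phi_x^\infty$. The empty sequence is bad, because every nonempty subset of $\omega^*$ has a maximum.

Let $\sigma$ be bad, as witnessed by $n$. For all large $k$, the whole of $S_{\sigma\conc k}$ is mapped into the given copy of $M_x(\sigma,n)$, hence into the summands $N_s$ with $s$ of length $k+1$. Since this level is reverse well-ordered, a nonempty final segment of $S_{\sigma\conc k}$ is mapped into a single $N_{s_k}$. The sequence $(s_k)$ is increasing. By induction on $i$, the values $s_k(i)$ are eventually non-increasing, hence eventually constant. So the $s_k$ converge to a branch $\beta$ of $T_{x,n}$.

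As $n\notin\Phi_x(\Phi_x^\infty)$, by \eqref{eq:tree} there is $j\notin\Phi_x^\infty$ with $\beta(j)$ odd. For all large $k$ with $j_k=j$ we have $N_{s_k}=M_x(\sigma\conc k,j)$, so $\sigma\conc k$ is bad. Furthermore, if $k<k'$ are large, the point $*$ preceding the summand which contains $g(\sigma\conc k')$ separates $g(S_{\sigma\conc k})$ from $g(S_{\sigma\conc k'})$.

We can therefore choose, for each bad $\sigma$, three bad immediate extensions $\sigma_0<\sigma_1<\sigma_2$ such that $p_\tau\not\sim_fp_{\tau'}$ whenever $\tau$ and $\tau'$ extend two different ones. Starting from the empty sequence, keep $\sigma_1$ and repeat the procedure with $\sigma_0$ and $\sigma_2$. The nodes $\tau$ that are kept form a copy of $\eta$, and the corresponding points $p_\tau$ are pairwise $\sim_f$-inequivalent. So $K_f$ is not scattered, a contradiction.
\end{proof}

Let $L_x=(M_x)^\eta$ and $L'_x=L_x+S^\eta$, so that $L_x\tle^\L L'_x$ always holds. Since $M_x\cong M_x+M_x(\emptyset,0)$, Claim~\ref{cl:yes} shows that $L'_x\tle^{\WO}L_x$ if $0\in\Phi_x^\infty$. If $0\notin\Phi_x^\infty$, Claim~\ref{cl:no} shows that $L'_x\not\tle^{\Scat}L_x$.

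Finally, $L_x$ and $L'_x$ are infinite suborders of fixed countable orders, namely those built from the full tree $\N^{<\N}$, and membership of a given point is a clopen condition on $x$. So they can be coded in $\LO$ continuously in $x$. The map $x\mapsto(L'_x,L_x)$ then reduces $\{x\mid0\in\Phi_x^\infty\}$ to both $\qo$ and $\eq$.
\end{proof}

\begin{thm}\label{thm:complexity}
Let $\L\subseteq\Lin$ be a family.
\begin{enuma}
\item If $\L=\Lin$, or if $\L$ contains neither $\WO$ nor $\WO^*$, then $\L$ is Borel and $\qo$ and $\eq$ are $\bS^1_1$-complete subsets of $\LO\times\LO$.
\item In all other cases $\L$ is not Borel, and $\qo$ and $\eq$ are complete $\bS^1_1$-inductive subsets of $\LO\times\LO$.
\end{enuma}
In particular, $\qo$ and $\eq$ are always $\bD^1_2$.
\end{thm}

\begin{proof}
We recall from \cite[Proposition 6.1 and Theorem 6.3]{IMMRWb} that $\L$ is coanalytic, that the two relations are $\bS^1_2$, and that they are $\bS^1_1$-complete if $\L$ is Borel. Notice also that $\L\subseteq\Scat$ unless $\L=\Lin$.

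In case (a), if $\L\ne\Lin$ then $\L$ is a countable union of equimorphism classes by Lemma~\ref{lem:rank}. So it is analytic, and hence Borel. In case (b), reversing all orders if necessary, we have $\WO\subseteq\L\subseteq\Scat$, and Propositions~\ref{prop:upper} and~\ref{prop:lower} apply. The two relations are then $\bP^1_1$-hard, so $\L$ is not Borel. They are $\bP^1_2$ because they are $\bS^1_1$-inductive.
\end{proof}

We close with a lower bound for Borel reducibility. It is an application of Rosendal's cofinal sequence $(P_\alpha)_{\alpha<\omega_1}$. Here $P_0$ is equality on $\N$; the quasi-order $P_{\alpha+1}$ is defined on sequences by
\[
(x_n)_{n\in\N}\mathrel{P_{\alpha+1}}(y_n)_{n\in\N}\iff\forall n\,\exists m\,(x_n\mathrel{P_\alpha}y_m);
\]
and $P_\alpha=\prod_{\beta<\alpha}P_\beta$ for limit $\alpha$. Every Borel quasi-order is Borel reducible to some $P_\alpha$ \cite[Corollary 15]{Ro05}.

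\begin{thm}\label{thm:allBorel}
If the family $\L\subseteq\Lin$ is not Borel, then every Borel quasi-order is Borel reducible to $\qo$. Hence every Borel equivalence relation is Borel reducible to $\eq$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:complexity} we may assume that $\WO\subseteq\L\subseteq\Scat$. To each $x$ in the domain of $P_\alpha$ we associate a coloured well-order $W_\alpha(x)$. Let $W_0(x)$ consist of two points, with colours $(x,0)$ and $(x,1)$. Let $W_{\alpha+1}(x)$ be an $\omega$-sum in which each $W_\alpha(x_n)$ occurs infinitely often. For limit $\alpha$, let $W_\alpha(x)$ be an $\omega$-sum in which each $W_\beta(x_\beta)$, with its colours tagged by $\beta$, occurs infinitely often. The enumerations are fixed independently of $x$. For a given $\alpha$ only countably many colours occur, and we identify them with integers greater than $1$. Consecutive points always have different colours.

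By induction on $\alpha$, if $x\mathrel{P_\alpha}y$ then there is a colour-preserving embedding of $W_\alpha(x)$ into $W_\alpha(y)$. We check by induction that, conversely, $x\mathrel{P_\alpha}y$ holds as soon as a nonempty final segment of $W_\alpha(x)$ embeds into $W_\alpha(y)$ preserving colours. This is clear for $\alpha=0$. For $\alpha>0$, each summand of $W_\alpha(x)$ occurs in the given final segment, and its image is bounded. So a nonempty final segment of that summand is mapped into a single summand of $W_\alpha(y)$. In the limit case the two summands carry the same tag. The inductive hypothesis now gives $x\mathrel{P_\alpha}y$.

Thus $x\mathrel{P_\alpha}y$ implies $W_\alpha(x)^\eta\tle^{\WO}W_\alpha(y)^\eta$. By Lemma~\ref{lem:label}, $W_\alpha(x)^\eta\tle^{\Scat}W_\alpha(y)^\eta$ implies $x\mathrel{P_\alpha}y$. So the Borel map $x\mapsto W_\alpha(x)^\eta$ reduces $P_\alpha$ to $\qo$.
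\end{proof}

\section{Open problems}

Theorem~\ref{thm:trans} applies to all families, while the explicit criterion of Theorem~\ref{thm:classification} needs some restriction, by Example~\ref{ex:reals}. Its proof works in any family of orders which is wqo, is closed under finite unions, and satisfies the conclusion of Lemma~\ref{lem:double}.

\begin{question}
Assuming the Proper Forcing Axiom, which linear orders of size $\aleph_1$ are prime?
\end{question}

We have not determined how the quasi-orders $\qo$ compare with each other under $\le_B$. In particular, we do not settle whether the reductions of \cite[Section 7]{IMMRWb} are strict, which is Question 2 of that paper. Theorem~\ref{thm:complexity} shows that the complexity of these relations as sets cannot separate two Borel families, nor two non-Borel ones.

\begin{question}
For ccs families $\L,\L'\subseteq\Scat$, can one read off from their obstructions whether ${\qo}\le_B{\tle^{\L'}_{\LO}}$?
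\end{question}

\end{document}
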